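\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Om}{\Omega}
\newcommand{\bO}{\bar\Omega}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Ga}{\Gamma}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\UU}{{\mathcal U}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[PRESCRIBED JACOBIAN EQUATIONS]
{ON THE REGULARITY THEORY OF PRESCRIBED JACOBIAN EQUATIONS WITH VANISHING DENSITIES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent Abstract.
\vspace{0.3cm}

We prove global $C^{1,\alpha}$ regularity for the second boundary value problem for generated Jacobian equations, under the weak condition A3w, when the source density is an arbitrary smooth non-negative function. The target is convex in the appropriate sense and its density lies between positive constants, but the source density may vanish on any closed set and the source domain need not be convex. In dimension $n$, we find that $n-2$ bounded derivatives of the source density give a continuous mapping, any greater order of smoothness gives a H\"older continuous mapping, and no lesser order suffices. These results appear to be new even for the standard Monge-Amp\`ere equation. They follow from an estimate for measures which do not concentrate near hyperplanes within Euclidean balls.

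\section{Introduction}

This paper concerns the differentiability of solutions of generated Jacobian equations when the source density is allowed to vanish. Under condition A3w, the regularity theory of Guillen and Kitagawa \cite{GK} and Trudinger \cite{T2} rests on a positive lower bound for that density. We show that, for $C^1$ and $C^{1,\alpha}$ regularity, the lower bound can be replaced by smoothness, and we determine how much smoothness is needed.

We first set out the framework, which is that of \cite{T1,T2}. Let $n\ge2$ and let $\Ga$ be a domain in $\RR^n\times\RR^n\times\RR$ which meets each line in the direction of the last variable in an interval. Write $\Ga_{y,z}=\{x\mid (x,y,z)\in\Ga\}$. We consider a \emph{generating function} $g\in C^4(\Ga)$, with $g_z<0$, which satisfies:

\begin{itemize}
\item[{\bf A1}:] for each $x$, the mapping $(y,z)\mapsto(g,g_x)(x,y,z)$ is injective;
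\item[{\bf A1*}:] for each $(y,z)$, the mapping $x\mapsto Q(x,y,z):=-g_y/g_z$ is injective;
\item[{\bf A2}:] the matrix $E=g_{x,y}-g_z^{-1}g_{x,z}\otimes g_y$ is invertible in $\Ga$.
\end{itemize}

\noindent Then $(x,y,z)\mapsto(x,g,g_x)$ is a diffeomorphism of $\Ga$ onto an open set $\UU$. We write its inverse as $(x,u,p)\mapsto(x,Y,Z)$ and put $A(x,u,p)=g_{xx}(x,Y,Z)$. The remaining condition is the weak form of that of Ma, Trudinger and Wang \cite{MTW}:

\begin{itemize}
\item[{\bf A3w}:] $D_{p_kp_l}A_{ij}\,\xi_i\xi_j\eta_k\eta_l\ge0$ in $\UU$ whenever $\xi\cdot\eta=0$.
\end{itemize}

\noindent The strict form is called A3. Given bounded domains $\Om,\Om^*$ with densities $f,f^*$, the \emph{second boundary value problem} asks for a function $u$ such that the mapping $Tu=Y(\cdot,u,Du)$ carries $f$ to $f^*$, that is
\begin{equation}\label{GJE}
\det[D^2u-A(\cdot,u,Du)]=|\det E|\,\frac{f}{f^*\circ Tu},\qquad Tu(\bO)=\bO^*.
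\end{equation}
Optimal transportation with cost $c$ is the case $g=-c(x,y)-z$, and $g=x\cdot y-z$ gives the standard Monge-Amp\`ere equation. In the optical applications $f$ is the intensity of the light source.

The dual generating function $g^*$ is defined by $g(x,y,g^*(x,y,u))=u$. We consider functions $u\in C^0(\bO)$ for which
$$\gamma^x(y)=g^*(x,y,u(x)),\qquad P^x(y)=g_x(x,y,\gamma^x(y))$$
are defined for all $x\in\bO$, $y\in\bO^*$, and we assume:

\begin{itemize}
\item[{\bf H1}:] $P^x(\bO^*)$ is convex for each $x\in\bO$;
\item[{\bf H2}:] if $x\in\bO$, $y\in\bO^*$ and $z=\gamma^x(y)$, then $\bO\subset\Ga_{y,z}$ and the convex hull of $Q(\bO,y,z)$ lies in $Q(\Ga_{y,z},y,z)$.
\end{itemize}

\noindent These are the $g^*$-convexity of the target and the sub $g$-convexity of the source in \cite[Lemma 4.1]{T2}, imposed on the closures. Condition H2 only ensures that $g$ is defined on a large enough set, and it is vacuous when $g=x\cdot y-z$. We fix a compact set $\Ga_0\subset\Ga$, convex in $z$, which contains each $(x',y,z)$ with $(y,z)$ as in H2 and $Q(x',y,z)$ in the convex hull there. A constant is \emph{structural} if it depends only on $n,g,\Om,\Om^*$ and $\Ga_0$.

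The \emph{$g$-normal mapping} of $u$ is given by
$$Tu(x)=\{y\in\bO^*\mid u\ge g(\cdot,y,\gamma^x(y))\text{ on }\bO\},$$
and we call $u$ \emph{$g$-convex} if $Tu(x)\neq\emptyset$ for all $x\in\bO$. Such a function is a \emph{generalized solution} of \eqref{GJE}, with source a finite Borel measure $\mu$ on $\bO$, if
$$\mu(W)=\int_{Tu(W)}f^*\qquad\text{for all compact }W\subset\bO.$$
For $s=k+\sigma$, with $k\ge0$ an integer and $0<\sigma\le1$, we let $\CC^s(\bO)$ denote the restrictions to $\bO$ of functions in $C^{k,\sigma}(\RR^n)$, and we put $\CC^0=L^\infty$.

\begin{thm}\label{main}
Let $g$ satisfy A1, A1*, A2 and A3w, and let $\Om$ be a Lipschitz domain. Let $u$ be a generalized solution of \eqref{GJE}, satisfying H1 and H2, with $d\mu=f\,dx$, where
$$0\le f\in\CC^s(\bO),\qquad 0<\lambda\le f^*\le\Lambda.$$
If $s=n-2$, then $u\in C^1(\bO)$. If $s>n-2$, then $u\in C^{1,\alpha}(\bO)$ with
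\begin{equation}\label{alpha}
\alpha=\min\Big\{\alpha_0,\ \frac{s+2-n}{n}\Big\},
\end{equation}
where $\alpha_0>0$ depends only on $\Lambda/\lambda$ and structural constants.
\end{thm}

Both the threshold $n-2$ and the second exponent in \eqref{alpha} are optimal, as we show in Section 4. We make no such claim for $\alpha_0$. The underlying estimate is local, and so it also applies to the Dirichlet problem.

\begin{cor}\label{dirichlet}
Let $\Om$ be a bounded convex domain and let $u\in C^0(\bO)$ be a convex Aleksandrov solution of $\det D^2u=f$ in $\Om$, $u=0$ on $\partial\Om$, where $f\ge0$ is locally of class $\CC^s$. Then $u\in C^1(\Om)$ if $s=n-2$, and $u\in C^{1,\alpha}_{\rm loc}(\Om)$ if $s>n-2$, with $\alpha$ given by \eqref{alpha} and $\alpha_0=\alpha_0(n)$.
\end{cor}

For $n=2$, $s=0$, interior $C^1$ regularity is a classical theorem of Aleksandrov \cite{Al}, extended under A3w by Figalli and Loeper \cite{FL} and Rankin \cite{R1}. Theorem \ref{main} provides its counterpart in every dimension. Under the strict condition A3, an upper bound on $f$ already gives $C^{1,\alpha}$ regularity, by Loeper \cite{Lo}, Liu \cite{Li} and Jeong \cite{Je}. This fails under A3w, because of the examples of Wang \cite{W}.

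For $n\ge3$, the previous results known to us under A3w are of two kinds. The first derives from the work of Caffarelli \cite{C1,C2,C3}, and requires $f$ to lie between positive constants \cite{FKM,CW,GK,R2} or, for the standard equation, to be doubling with respect to all ellipsoids \cite{C1,JS}. Regularity up to the boundary is usually obtained there for convex sources, as it is in the recent papers \cite{CT,HW}; convex domains with convex holes are treated in \cite{AC}. The second kind consists of $C^{1,1}$ estimates under conditions on the second derivatives of $f^{1/(n-1)}$; see \cite{Gu,GTW,Bl} and, with a strengthened form of A3w, \cite{JSY}. Smooth non-negative functions need not be doubling, and for $n\ge4$ the conditions of the second kind fail already for $f=x_1^2$. We also recall that neither A3w nor the convexity of the target can be omitted, even for smooth positive densities \cite{Lo,C2,MTW}.

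Our proof uses only one property of the source, and this involves Euclidean balls alone. For a unit vector $\nu$, let
$$B_r^{\delta,\nu}(x)=\{x'\in B_r(x)\mid |\nu\cdot(x'-x)|\le\delta r\}.$$

\begin{itemize}
\item[{\bf D$_s$}:] There are constants $M\ge0$, $r_0>0$ and a function $\omega$, with $\omega(\delta)\to0$ as $\delta\to0$, such that
\begin{equation}\label{decay}
\mu\big(B_r^{\delta,\nu}(x)\big)\le\omega(\delta)\,\mu\big(B_{2r}(x)\big)+Mr^{n+s}
\end{equation}
for all $x\in\supp\mu$, $0<r\le r_0$, $0<\delta\le1$ and all $\nu$.
\end{itemize}

\noindent For $M=0$, this is a weak version of the absolute decay condition of Kleinbock, Lindenstrauss and Weiss \cite{KLW} in Diophantine approximation.

\begin{thm}\label{general}
The conclusions of Theorem \ref{main} hold for any bounded domain $\Om$ and any source measure $\mu$ satisfying D$_s$, with $\alpha_0$ now depending also on $\omega$. For $s>n-2$, the $C^{1,\alpha}$ norm of $u$ is bounded in terms of $\lambda,\Lambda,\omega,M,r_0,s$ and structural constants.
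\end{thm}

Thus $\mu$ may be singular, and may even be carried by a Cantor set.

Section 2 contains the required convexity theory, all of which concerns sections of the dual function. In Section 3 we prove a weighted estimate in a section of $u$, from which the above results follow. The idea is that a long, low dual section has its preimage in a thin layer. By D$_s$, a neighbourhood of this preimage carries much more mass, and the image of that mass produces a substantially larger dual section containing the first. Iteration leads to the estimate, with no use of the strict convexity of $u$, which may fail. In Section 4 we examine the optimality of the hypotheses.

\section{Convexity theory}

In this section and the next, $g$ satisfies A1, A1*, A2 and A3w, and $u$ is $g$-convex and satisfies H1 and H2. Unless otherwise stated, $C,c,C_0,C_1,\dots$ are positive structural constants. We introduce the dual function and the gap function,
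$$v(y)=\max_{x\in\bO}\gamma^x(y),\qquad d(x,y)=v(y)-\gamma^x(y)\ge0.$$
Since $g_z<0$, we have $y\in Tu(x)$ if and only if $d(x,y)=0$. Hence $Tu$ has a closed graph and $Tu(\bO)=\bO^*$. Also
\begin{equation}\label{gap}
0\le u(x)-g(x,y,v(y))\le C\,d(x,y),
\end{equation}
so that $u=\max_y g(\cdot,y,v(y))$. In particular $u$ and $v$ have structural Lipschitz bounds.

The mappings $P^x$ are uniformly bi-Lipschitz on $\bO^*$, and we refer to $P^x(y)$ as the \emph{$x$-coordinates} of $y$. An \emph{$x$-segment} is a curve $y_\theta$, $0\le\theta\le1$, in $\bO^*$ which is affine in these coordinates, and the \emph{$x$-hull} of a subset of $\bO^*$ is its convex hull in these coordinates. For $x,x'\in\bO$ we shall constantly use the function
\begin{equation}\label{phi}
\phi=d(x,\cdot)-d(x',\cdot)=\gamma^{x'}-\gamma^x .
\end{equation}
It satisfies $\phi\le d(x,\cdot)$, with equality on $Tu(x')$, and $|D\phi|\le C|x-x'|$. Integrating along an $x$-segment, we obtain
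\begin{equation}\label{move}
d(x,y)\le d(x,y')+C|x-x'|\,|y-y'|\qquad\text{for }y\in Tu(x'),\ y'\in\bO^*.
\end{equation}

Condition A3w enters only through the following lemma. It is a form of the quantitative quasi-convexity of \cite{GK}, and we derive it from the differential inequality of \cite{T1,T2}, which originates in \cite{KM}.

\begin{lem}\label{quasi}
Let $\phi$ be given by \eqref{phi}, let $y_\theta$ be an $x$-segment and let $a,b\ge0$.

{\rm(i)} If $\phi\le b$ on a subset of $\bO^*$, then $\phi\le C_0b$ on its $x$-hull.

{\rm(ii)} If $\phi(y_1)\le b$ and $\phi(y_\theta)\ge-a$ for some $\theta<1$, then
$$\phi(y_0)\ge-C\,\frac{a+\theta b}{1-\theta}.$$

{\rm(iii)} If $|\phi|\le b$ on the segment, then $|\frac{d}{d\theta}\phi(y_\theta)|\le Cb$ at $\theta=\frac12$.
\end{lem}

For $x\in\bO$ and $h>0$, we define the \emph{dual section} $S(x,h)$ to be the $x$-hull of $\{y\in\bO^*\mid d(x,y)\le h\}$.

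\begin{lem}\label{section}
We have $d(x,\cdot)\le C_0h$ on $S=S(x,h)$. If $h\le1$, then $P^x(S)$ contains a ball of radius $ch$, and $|S|\ge c\,h^{n-1}\diam S$.
\end{lem}

In order to localize, we fix $\bar y\in\bO^*$ and $H>0$ and set
\begin{equation}\label{weight}
m(x)=H-d(x,\bar y),\qquad \OO=\{x\in\bO\mid m(x)>0\}.
\end{equation}
Any non-empty section $\{u<g(\cdot,\bar y,\bar z)\}$ of $u$ has this form, with $H=v(\bar y)-\bar z$. For $H=1+\max d$ we have $m\ge1$ and $\OO=\bO$. The next lemma supplies a substitute for the preimage of a dual section which remains inside $\OO$.

\begin{lem}\label{preimage}
Let $S=S(x,h)$ with $0<h\le c\,m(x)$. Then there is a compact set $G\subset\OO$ such that $|Tu(G)|\ge c|S|$ and, for every $\zeta\in G$,
$$m(\zeta)\ge\tfrac12m(x),\qquad d(\zeta,\cdot)\le C_1h\,\frac{m(\zeta)}{m(x)}\quad\text{on }S.$$
\end{lem}

Dual sections at different points are convex in different coordinates, and they may be extremely thin. Nevertheless we can control their unions.

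\begin{lem}\label{union}
Let $S=S(x,h)$ and let $G\subset\bO$ be such that $d\le2C_1h$ on $G\times S$. Suppose, for some $b\ge2C_1$ and $K\ge1$, that
$$|S(\zeta,(b+1)h)|\le K|S|\qquad\text{for all }\zeta\in G.$$
Then the sets $\{d(\zeta,\cdot)\le bh\}$, $\zeta\in G$, all lie in one set of measure at most $N|S|$, where $N$ depends only on $K$ and structural constants.
\end{lem}

The last lemma shows that sets such as $G$ are close to hypersurfaces.

\begin{lem}\label{thin}
Let $y_\pm\in\bO^*$ and $\rho=|y_+-y_-|>0$. Suppose that $d(\cdot,y_\pm)\le h\le c\rho$ on a set $G\subset\bO$. Then there is a unit vector field $\nu$ on $G$, with a structural Lipschitz bound, such that
$$|\nu(\zeta)\cdot(\zeta'-\zeta)|\le C\big(h/\rho+|\zeta'-\zeta|^2\big)\qquad\text{for all }\zeta,\zeta'\in G.$$
\end{lem}

\vspace{0.2cm}
\noindent{\bf Proof of Lemma \ref{quasi}.}
By A1* and A2, the mapping $(x,y,z)\mapsto(y,z,Q)$ is a diffeomorphism of $\Ga$ onto an open set $\UU^*$. Since $g^*_y=Q$, there is a $C^2$ matrix function $A^*(y,z,q)$ on $\UU^*$ with
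\begin{equation}\label{dualA}
g^*_{yy}=A^*(y,g^*,g^*_y).
\end{equation}
Condition A3w is invariant under duality \cite{T1}, which means that $D_{q_kq_l}A^*_{ij}\xi_i\xi_j\eta_k\eta_l\ge0$ in $\UU^*$ when $\xi\cdot\eta=0$. Splitting a general $\eta$ into components along and orthogonal to $\xi$, we obtain, on the image of $\Ga_0$,
\begin{equation}\label{dualMTW}
D_{q_kq_l}A^*_{ij}\,\xi_i\xi_j\eta_k\eta_l\ge-C|\xi|\,|\eta|\,|\xi\cdot\eta|.
\end{equation}

Let dots denote derivatives along the $x$-segment, and put $\xi=\dot y$ and $\Theta=\ddot y+D_qA^*_{ij}\xi_i\xi_j$, with $A^*$ evaluated at $(y,\gamma^x,D\gamma^x)$. Differentiation of \eqref{dualA} with respect to $x_k$ and $u$ shows that each of the functions $w=g^*_{x_k}$ and $w=g^*_u$, evaluated at $(x,y_\theta,u(x))$, satisfies
$$\ddot w=(D_zA^*_{ij}\xi_i\xi_j)\,w+w_y\cdot\Theta.$$
Now $g^*_x=-g^*_uP^x$, where $P^x$ is affine in $\theta$ and $D_yP^x=E$. Substituting, we find $2\dot g^*_u\,E\xi=g^*_u\,E\Theta$, so that
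\begin{equation}\label{Theta}
\Theta=2(\dot g^*_u/g^*_u)\,\xi.
\end{equation}

We claim that $\psi(y)=g(x',y,\gamma^x(y))-u(x')$ satisfies
\begin{equation}\label{ode}
\ddot\psi\ge-C|\dot\psi|.
\end{equation}
Fix $\theta_0$ and write $y=y_{\theta_0}$, $z=\gamma^x(y)$, $q=Q(x,y,z)$, $q'=Q(x',y,z)$ and $\eta=q'-q$. For $\theta$ near $\theta_0$, let
$$\chi(\theta)=g^*\big(x',y_\theta,g(x',y,z)\big)-\gamma^x(y_\theta).$$
At $\theta_0$ we have $\chi=0$, $\dot\chi=\xi\cdot\eta$ and
$$\ddot\chi=\big[A^*_{ij}(y,z,q')-A^*_{ij}(y,z,q)-\eta\cdot D_qA^*_{ij}(y,z,q)\big]\xi_i\xi_j+\eta\cdot\Theta.$$
By H2 we may apply Taylor's formula between $q$ and $q'$. Then \eqref{dualMTW} and \eqref{Theta} give $\ddot\chi\ge-C|\dot\chi|$ at $\theta_0$. Next we use the identity
\begin{equation}\label{identity}
\gamma^x=g^*(x',\cdot,u(x')+\psi).
\end{equation}
It shows that $\chi$ is the product of $\psi(y_\theta)-\psi(y_{\theta_0})$ and a $C^2$ factor which at $\theta_0$ lies in $[c,C]$ and has derivative bounded by $C$. This proves \eqref{ode}.

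By \eqref{ode}, if $\dot\psi>0$ at some point, then at all later points $\dot\psi$ is at least $c$ times this value. The mean value theorem therefore gives
\begin{equation}\label{qq}
\psi(y_\theta)-\psi(y_0)\le\frac{C\theta}{1-\theta}\big[\psi(y_1)-\psi(y_\theta)\big]^+,
\qquad
\dot\psi(y_\theta)\le\frac{C}{1-\theta}\big[\psi(y_1)-\psi(y_\theta)\big]^+,
\end{equation}
and the same holds for the reversed segment. In particular the sublevel sets of $\psi$ are convex in $x$-coordinates, and (i), (ii), (iii) hold for $\psi$. By \eqref{identity}, $\phi$ is the product of $\psi$ and the function $-\int_0^1g^*_u(x',\cdot,u(x')+t\psi)\,dt$, which lies in $[c,C]$ and has gradient bounded by $C$. So they also hold for $\phi$. \qed

\vspace{0.2cm}
\noindent{\bf Proof of Lemma \ref{section}.}
The function $d(x,\cdot)$ is the maximum over $x'$ of the functions \eqref{phi}, so the first assertion follows from Lemma \ref{quasi}(i). The convex set $P^x(\bO^*)$ has volume at least $c$ and diameter at most $C$, and hence contains a ball of structural radius. The Lipschitz function $d(x,\cdot)$ vanishes at some point. Contracting the ball towards that point by a factor $ch$, we obtain a ball in $P^x(S)$. The volume bound then follows by convexity. \qed

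\vspace{0.2cm}
For the next two proofs, we \emph{normalize} $S=S(x,h)$ by composing $P^x$ with an affine mapping, given by John's lemma, so that $B_1\subset S\subset\bar B_n$. We let $S'$ denote the set $\frac12S$ in these coordinates. Then $|S'|\ge c|S|$, and in the normalized coordinates the closed ball of radius $\frac12$ about any point of $S'$ lies in $S$.

\vspace{0.2cm}
\noindent{\bf Proof of Lemma \ref{preimage}.}
Let $\epsilon=C'h/m(x)$, with $C'$ structural and chosen below. By hypothesis we may assume $\epsilon\le\frac12$. For $y_0\in S'$, let $y_\theta$ be the $x$-segment from $y_0$ to $y_1=\bar y$. The points $y_\epsilon$ form a compact set $S''$, which in $x$-coordinates is homothetic to $S'$ with ratio $1-\epsilon$. We take
$$G=\{\zeta\in\bO\mid Tu(\zeta)\cap S''\ne\emptyset\}.$$
Then $G$ is compact and $Tu(G)\supset S''$, so that $|Tu(G)|\ge c|S|$.

Let $\zeta\in G$, with $y_\epsilon\in Tu(\zeta)$, and let $\phi=d(x,\cdot)-d(\zeta,\cdot)$. We have
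$$\phi\le C_0h\ \text{ on }S,\qquad\phi(y_\epsilon)\ge0,\qquad\phi(\bar y)=m(\zeta)-m(x).$$
Lemma \ref{quasi}(ii), applied to the reversed segment, gives $m(\zeta)-m(x)\ge-Ch/\epsilon$. We fix $C'$ so that the right hand side equals $-\frac12m(x)$. Applied to the segment itself, with $a=0$ and $b=m(\zeta)$, it gives $\phi(y_0)\ge-C\epsilon\,m(\zeta)$.

Finally, for $y\in S$, prolong the $x$-segment from $y$ to $y_0$ by normalized length $\frac12$. It stays in $S$, and the parameter $\theta$ of $y_0$ satisfies $1-\theta\ge1/(4n)$. A third application of Lemma \ref{quasi}(ii) gives $\phi(y)\ge-C(h+\epsilon\,m(\zeta))$. Hence $d(\zeta,y)=d(x,y)-\phi(y)\le C_1h\,m(\zeta)/m(x)$. \qed

\vspace{0.2cm}
\noindent{\bf Proof of Lemma \ref{union}.}
The functions $[d(x,\cdot)-d(\zeta,\cdot)]/h$, $\zeta\in G$, are bounded by $C$ on $S$. By Lemma \ref{quasi}(iii), their gradients in the normalized coordinates are bounded by $C$ on the convex set $S'\subset\bar B_n$. Given $\epsilon>0$, we sort these functions by their approximate values on a fine finite net in $S'$. This yields points $\zeta_1,\dots,\zeta_k\in G$, with $k$ bounded in terms of $\epsilon$ and structural constants, such that each $\zeta\in G$ has an index $i$ for which
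$$\phi:=d(\zeta,\cdot)-d(\zeta_i,\cdot)\quad\text{satisfies}\quad|\phi|\le\epsilon h\ \text{ on }S'.$$

Fix such $\zeta$ and $i$. We now pass to $\zeta$-coordinates and normalize $\Sigma=S(\zeta,(b+1)h)$, which contains $S$. In these coordinates $S'$ need not be convex, but its measure is at least $c/K$. Let $W\subset\Sigma\subset\bar B_n$ be its convex hull. The points of $W$ within distance $t$ of $\partial W$ have measure at most $C(n)t$. Hence there is a point $y'\in S'$ such that the closed ball of radius $c/K$ about $y'$ lies in $W$.

By Lemma \ref{quasi}(i) we have $\phi\le C_0\epsilon h$ on this ball, while $\phi(y')\ge-\epsilon h$. For $y\in\Sigma$, prolong the $\zeta$-segment from $y$ to $y'$ by length $c/K$. Lemma \ref{quasi}(ii) then gives $\phi(y)\ge-CK\epsilon h$. With $\epsilon=1/(CK)$ we conclude that $d(\zeta_i,\cdot)\le d(\zeta,\cdot)+h$ on $\Sigma$, and so
$$\{d(\zeta,\cdot)\le bh\}\subset S(\zeta_i,(b+1)h).$$
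The lemma follows with $N=kK$. \qed

\vspace{0.2cm}
\noindent{\bf Proof of Lemma \ref{thin}.}
The function $w=g(\cdot,y_+,v(y_+))-g(\cdot,y_-,v(y_-))$ is defined within a structural distance of $\bO$ and satisfies $|D^2w|\le C\rho$ there. By \eqref{gap}, $|w|\le Ch$ on $G$. Since $(x,y,z)\mapsto(x,g,g_x)$ is bi-Lipschitz on $\Ga_0$, we have $|w|+|Dw|\ge c\rho$ on $\bO$. Thus $|Dw|\ge c\rho/2$ on $G$ when $h/\rho$ is small, and we take $\nu=Dw/|Dw|$. Both assertions follow from Taylor's formula when $|\zeta-\zeta'|$ is less than a small structural constant, and they are trivial otherwise. \qed

\section{Regularity}

The following estimate contains both the local and the global results. The weight $m$ in \eqref{weight} plays the role of the cut-off in the Pogorelov estimate \cite[Lemma 3.3]{T2}.

\begin{thm}\label{local}
Let $\mu$ be a finite Borel measure on $\bO$ which satisfies \eqref{decay} at the points $x\in\OO\cap\supp\mu$, and suppose that
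\begin{equation}\label{compare}
\lambda|Tu(W)|\le\mu(W)\le\Lambda|Tu(W)|
\end{equation}
for all compact $W\subset\{x\in\bO\mid\dist(x,\OO)\le2r_0\}$. If $s=n-2$, then $Tu$ is single valued and continuous in $\OO$. If $s>n-2$, then
\begin{equation}\label{holder}
m(x_0)^\beta\,|y-y_0|^{1/\alpha}\le C|x-x_0|
\end{equation}
for all $x_0\in\OO$, $x\in\bO$, $y_0\in Tu(x_0)$ and $y\in Tu(x)$. Here $\beta$ is structural, $\alpha$ is given by \eqref{alpha} with $\alpha_0\in(0,1/n)$ depending only on $\Lambda/\lambda$, $\omega$ and structural constants, and $C$ depends in addition on $M/\lambda,r_0,s$ and $H$.
\end{thm}

To a dual section $S=S(x,h)$ with $x\in\OO$ we attach the numbers
$$m=m(x),\qquad\rho=\diam S,\qquad\tau=h/\rho.$$
Those attached to a section $\tilde S$ are written $\tilde m,\tilde\rho,\tilde\tau$. The main step is the following growth lemma, in which it is essential that $C_2$ does not depend on $K$.

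\begin{lem}\label{growth}
Under the hypotheses of Theorem \ref{local}, there is a structural constant $C_2\ge1$ and, for each $K\ge1$, there are constants $R\ge1$ and $L,\tau_*>0$ with the following property. If a dual section $S=S(x,h)$, $x\in\OO$, satisfies
\begin{equation}\label{small}
\tau\le\tau_*m,\qquad|S|\ge L\tau^{s+1},
\end{equation}
then there is a dual section $\tilde S\supset S$, with $\tilde m\ge m/2$, for which one of the following holds:

{\rm(a)} $|\tilde S|\ge K|S|$ and $\tilde\tau\le C_2\tau$;

{\rm(b)} $\tilde S$ contains a point at distance at least $\rho/R$ from $S$, and $\tilde\tau\le C_2R\tau$;

{\rm(c)} $\tilde m\ge2m$ and $\tilde\tau\le C_2\tau\,\tilde m/m$.

\noindent The constant $R$ depends only on $K$, $\Lambda/\lambda$, $\omega$ and structural constants, while $L$ and $\tau_*$ depend also on $M/\lambda,r_0,s$ and $H$.
\end{lem}

\noindent{\bf Proof.}
Let $r=R\tau$, with $R$ to be fixed below. Once $R$ is fixed, we take $\tau_*$ so small that \eqref{small} implies $h\le1$, $r\le\min\{r_0,1/R\}$ and the smallness conditions needed for Lemmas \ref{preimage} and \ref{thin}.

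Let $G$ be given by Lemma \ref{preimage}. If $m(\zeta)\ge2m$ for some $\zeta\in G$, then $\tilde S=S(\zeta,C_1h\,m(\zeta)/m)$ satisfies (c), provided $C_2\ge C_1$. So we may assume that
\begin{equation}\label{low}
d\le2C_1h\quad\text{on }G\times S.
\end{equation}

Let $G_r=\{x'\in\bO\mid\dist(x',G)\le2r\}$. If $x'\in G_r$, $y\in Tu(x')$ and $\zeta\in G$ is a point nearest to $x'$, then \eqref{move} and \eqref{low} give
\begin{equation}\label{spread}
d(\zeta,y)\le2C_1h+Cr\dist(y,S)\le bh\,\max\Big\{1,\frac R\rho\dist(y,S)\Big\}
\end{equation}
for a structural constant $b\ge2C_1$. We set $C_2=b+1$. Suppose that $t=\dist(y,S)\ge\rho/R$ for some such $y$. Then $\tilde S=S(\zeta,bhRt/\rho)$ contains both $S$ and $y$. It has diameter at least $t$, and so it satisfies (b). If instead $|S(\zeta,C_2h)|\ge K|S|$ for some $\zeta\in G$, then this section satisfies (a).

Suppose that neither occurs. Then $|Tu(G_r)|\le N|S|$, by \eqref{spread} and Lemma \ref{union}, where $N$ does not depend on $R$. From \eqref{compare} we obtain
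\begin{equation}\label{masses}
\mu(G)\ge c\lambda|S|,\qquad\mu(G_r)\le\Lambda N|S|.
\end{equation}
We show that this is incompatible with \eqref{decay}. Lemma \ref{thin}, applied to the ends of a diameter of $S$, gives
\begin{equation}\label{layer}
|\nu(\zeta)\cdot(\zeta'-\zeta)|\le C_3\big(\tau+|\zeta'-\zeta|^2\big)\qquad\text{for }\zeta,\zeta'\in G.
\end{equation}
We require $R\ge4C_3$ and put $\delta=2C_3/R$. Let $\{\zeta_i\}$ be a maximal $r$-separated subset of $G\cap\supp\mu$. By \eqref{layer}, the sets $B_r^{\delta,\nu(\zeta_i)}(\zeta_i)$ cover $G\cap\supp\mu$. No point lies in more than $5^n$ of the balls $B_{2r}(\zeta_i)$.

The number of points $\zeta_i$ is at most $Cr^{1-n}$. Indeed, if $\zeta_i\neq\zeta_j$ lie within a small structural distance of a point $\zeta\in G$, then \eqref{layer} and the Lipschitz bound for $\nu$ give $|\nu(\zeta)\cdot(\zeta_i-\zeta_j)|\le\frac12|\zeta_i-\zeta_j|$. Their projections onto $\nu(\zeta)^\perp$ are therefore $r/2$-separated.

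Summing \eqref{decay} over $i$ and using \eqref{masses}, we arrive at
$$c\lambda|S|\le5^n\omega(\delta)\,\Lambda N|S|+CM(R\tau)^{s+1}.$$
We fix $R$ so large that $5^n\omega(\delta)\Lambda N\le c\lambda/2$. Then $|S|\le C(M/\lambda)(R\tau)^{s+1}$, which contradicts \eqref{small} if $L$ is large enough. \qed

\vspace{0.2cm}
\noindent{\bf Proof of Theorem \ref{local}.}
Here $C$ and $c$ may depend on all the quantities in the statement. We define $\beta$ and $K$ by
$$2^{\beta-n}=C_2^n,\qquad K=2^\beta C_2^n,$$
and take $R,L,\tau_*$ from Lemma \ref{growth}. Starting from any dual section $S_0$ with $m_0>0$, we apply the lemma repeatedly for as long as \eqref{small} holds. This produces sections $S_0\subset S_1\subset\cdots$, with attached numbers $m_j,\rho_j,\tau_j$.

Consider the steps of type (b) which start from sections with $t\le\rho_j<2t$, for a given $t>0$. The new points which they provide are $t/R$-separated. All but the last of them lie in one section of diameter less than $2t$. So there are at most $(6R)^n$ such steps. Consequently, among the first $k$ steps, the number of type (b) is at most
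\begin{equation}\label{count}
(6R)^n\log_2(2\rho_k/\rho_0).
\end{equation}
As $\Om^*$ is bounded and $|S_0|>0$, there are only finitely many steps of types (a) and (b). As $m\le H$, the same is then true of type (c). Thus the process ends at a section $S_k$ for which \eqref{small} fails.

For $\kappa=n-1$ or $n$, let
$$\EE_\kappa(S)=m^\beta\,|S|\,\tau^{-\kappa}.$$
By the choice of $\beta$ and $K$, this quantity does not decrease in steps of type (a) or (c). In a step of type (b) it decreases at most by the factor $2^\beta(C_2R)^n$. Hence \eqref{count} gives
\begin{equation}\label{monotone}
\rho_0^{\,p}\,\EE_\kappa(S_0)\le2^p\rho_k^{\,p}\,\EE_\kappa(S_k)
\qquad\text{for all }p\ge p_0:=(6R)^n\log_2\big[2^\beta(C_2R)^n\big].
\end{equation}
If $\tau_k>\tau_*m_k$, then $\EE_\kappa(S_k)\le C$, because $\beta\ge n$. Otherwise $S_k$ has height at most $1$, and by Lemma \ref{section} and the failure of \eqref{small},
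\begin{equation}\label{stop}
c\,\rho_k^{\,n}\tau_k^{n-1}\le|S_k|<L\tau_k^{s+1}.
\end{equation}

\emph{The case $s>n-2$.} We set $\alpha_0=1/(p_0+n)$ and $\sigma=(s+2-n)/n$, so that $\alpha=\min\{\alpha_0,\sigma\}$. We use \eqref{monotone} with $\kappa=n$ and $p=1/\alpha-n$. When \eqref{stop} holds we have $\tau_k\le\tau_*H$ and $\rho_k\le C\tau_k^\sigma$, whence
$$\rho_k^{\,p}\,\EE_n(S_k)\le C\tau_k^{p\sigma+s+1-n}=C\tau_k^{\sigma/\alpha-1}\le C.$$
So the right hand side of \eqref{monotone} is bounded in either event. For $S_0=S(x_0,h)$ with $h\le1$, Lemma \ref{section} bounds the left hand side from below by $c\,m_0^\beta\rho_0^{1/\alpha}/\tau_0$. Therefore
$$m(x_0)^\beta\,[\diam S(x_0,h)]^{1+1/\alpha}\le Ch.$$
This is trivially true for $h>1$ as well. If $y_0\in Tu(x_0)$ and $y\in Tu(x)$, then both points lie in $S(x_0,h)$ for every $h>d(x_0,y)$. Using \eqref{move}, we conclude that
$$m(x_0)^\beta|y-y_0|^{1+1/\alpha}\le C\,d(x_0,y)\le C|x-x_0|\,|y-y_0|,$$
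which is \eqref{holder}.

\emph{The case $s=n-2$.} Now $\EE_{n-1}(S_k)\le C$ in either event. Hence \eqref{monotone} shows that every dual section $S$ of height $h$, with $m>0$, satisfies
\begin{equation}\label{endpoint}
m^\beta\rho^{\,p_0+n-1}\,|S|\le Ch^{n-1}.
\end{equation}
Suppose that $Tu(x_0)$ contains two points for some $x_0\in\OO$. By Lemma \ref{section}, with $h\to0$, it contains the $x_0$-segment $\ell$ joining them. Let $y_0$ be the midpoint of $\ell$. Choose $y_1\in\Om^*$ close to $\bar y$ and not collinear with $\ell$ in $x_0$-coordinates, and let $y_t$ be the $x_0$-segment from $y_0$ to $y_1$. Choose $\zeta_t$ with $y_t\in Tu(\zeta_t)$, and a sequence $t\to0$ along which $\zeta_t$ converges to a point $\zeta$. Then $y_0\in Tu(\zeta)$, and by \eqref{move},
$$h_t:=\max\{d(\zeta,y_t),t^2\}=o(t).$$

The function $d(x_0,\cdot)-d(\zeta_t,\cdot)$ is non-positive at $y_0$ and non-negative at $y_t$. By Lemma \ref{quasi}(ii) it is non-negative at $y_1$. Hence $m(\zeta)\ge m(x_0)-C|y_1-\bar y|$, which is positive if $y_1$ is close enough to $\bar y$. Similarly $d(x_0,\cdot)-d(\zeta,\cdot)$ is non-positive on $\ell$ and vanishes at $y_0$, so it vanishes on $\ell$. That is, $\ell\subset Tu(\zeta)$.

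Thus $S(\zeta,h_t)$ contains $\ell$ and $y_t$. In $\zeta$-coordinates it then contains a triangle of area at least $c't$, with $c'>0$ independent of $t$. This is clear if $P^\zeta(\ell)$ is not straight, and otherwise it holds because the curve $y_t$ is not tangent to $\ell$ at $y_0$. The section also contains a ball of radius $ch_t$ in these coordinates, and hence half the vector sum of the ball and the triangle. So $|S(\zeta,h_t)|\ge c''t\,h_t^{n-2}$. Since $t/h_t\to\infty$, this contradicts \eqref{endpoint}. Therefore $Tu$ is single valued in $\OO$, and it is continuous there because its graph is closed. \qed

\vspace{0.2cm}
\noindent{\bf Remark 3.1.}
When $g=x\cdot y-z$, the mappings $P^x$ are the identity and the functions \eqref{phi} are affine. The constants which determine $C_2$, $N$ and $\delta$ are then dimensional, so that $\alpha_0$ depends only on $n$, $\Lambda/\lambda$ and $\omega$.

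\vspace{0.2cm}
\noindent{\bf Proof of Theorem \ref{general}.}
We apply Theorem \ref{local} with $H=1+\max d$, so that $\OO=\bO$ and $m\ge1$. For $y_0=Tu(x_0)$, inequalities \eqref{gap} and \eqref{move} give
$$0\le u(x)-g(x,y_0,v(y_0))\le C|x-x_0|\,|Tu(x)-Tu(x_0)|.$$
Hence $u$ is differentiable on $\bO$, with $Du(x)=P^x(Tu(x))$, and $Du$ inherits the continuity or H\"older continuity of $Tu$. \qed

\vspace{0.2cm}
\noindent{\bf Proof of Theorem \ref{main}.}
Since $\alpha_0<1/n$, we may assume $s\le n-1$. It suffices to verify D$_s$ with $\omega$ independent of $f$ and $s$. This is trivial for $s=0$, so let $s>0$. For $x\in\bO$ and $r\le1$, write $B=B_r(x)$. As $\Om$ is Lipschitz,
\begin{equation}\label{density}
|\Om\cap B|\ge cr^n.
\end{equation}
For polynomials $\Pi$ of degree at most $n$ with $\sup_{B_1}|\Pi|=1$, the measure of $\{|\Pi|\le t\}\cap B_1$ tends to zero with $t$, uniformly in $\Pi$ by compactness. With \eqref{density} and scaling, this gives
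$$\sup_B|\Pi|\le Cr^{-n}\int_{\Om\cap B}|\Pi|$$
for all polynomials of degree at most $n$. Taking $\Pi$ to be the Taylor polynomial of $f$ at $x$, and using $f\ge0$, we obtain
$$\sup_{\Om\cap B}f\le Cr^{-n}\mu(B)+C\|f\|_{\CC^s}\,r^s.$$
Since $|B_r^{\delta,\nu}|\le C\delta r^n$, condition D$_s$ follows with $\omega(\delta)=C\delta$ and $M=C\|f\|_{\CC^s}$. \qed

\vspace{0.2cm}
\noindent{\bf Remark 3.2.}
Only the property \eqref{density} of $\Om$ was used. Moreover D$_s$ is preserved when $\mu$ is multiplied by a measurable function lying between positive constants. So $f$ need only be comparable to a function in $\CC^s(\bO)$, with $\alpha_0$ then depending on the constants of comparison.

\vspace{0.2cm}
\noindent{\bf Proof of Corollary \ref{dirichlet}.}
We may assume $u\not\equiv0$. For small $\epsilon>0$, replace $\Om$ by $\{u<-\epsilon\}$, on whose closure the subdifferential $\partial u$ is bounded, and take for $\Om^*$ a large ball about the origin. Then $Tu=\partial u$ at interior points. With $\bar y=0$, choose $H$ so that $\OO=\{u<-2\epsilon\}$. For small $r_0$ we have \eqref{compare} with $\lambda=\Lambda=1$, and \eqref{decay} holds in $\OO$ with $\omega(\delta)=C(n)\delta$ by the preceding proof. Theorem \ref{local} and Remark 3.1 now apply. \qed

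\vspace{0.2cm}
Corollary \ref{dirichlet} also covers the Minkowski problem. Suppose that a convex body in $\RR^{n+1}$, with the origin in its interior, has a surface area measure with non-negative density of class $\CC^s$. The restriction of its support function to a tangent hyperplane of the sphere has bounded sublevel sets, and its Monge-Amp\`ere measure has a density which is locally of class $\CC^s$. Hence the body is strictly convex if $s\ge n-2$, and its support function is $C^{1,\alpha}$ on the sphere if $s>n-2$.

\section{More on the hypotheses}

In this section we take $g=x\cdot y-z$.

\vspace{0.2cm}
\noindent{\bf 4.1 Optimality of the exponents.}
We use densities of the form introduced by Wang \cite{W}, arranging in addition that the target is convex.

\begin{thm}
Let $s\ge0$. If $s<n-2$, there is a generalized solution of \eqref{GJE}, with $\Om$ Lipschitz, $\Om^*$ convex, $f^*=1$ and $0\le f\in\CC^s(\bO)$, which is not differentiable in $\Om$. If $s\ge n-2$ and $(s+2-n)/n<\alpha\le1$, there is such a solution which is not in $C^{1,\alpha}_{\rm loc}(\Om)$.
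\end{thm}

\noindent{\bf Proof.}
In the first case take $q=1$, and in the second choose $q$ with $(s+2)/n<q<1+\alpha$. In both cases $q\ge1$ and $s<nq-2$. Fix $a\ge2$ so large that
$$b:=a(nq-2)-2(n-1)>as.$$
Let $\Phi\in C^\infty(\RR)$ be even, with $\Phi(t)=|t|$ for $|t|\ge1$ and $\Phi''>0$ in $(-1,1)$. For $x=(\hat x,x_n)$, define
$$u(x)=\big[\,|\hat x|^a\,\Phi(x_n/|\hat x|^a)\,\big]^q,\qquad u(0,x_n)=|x_n|^q.$$
The function $(r,t)\mapsto r\Phi(t/r)$ is convex, and it is non-decreasing in $r$ because $\Phi-t\Phi'\ge0$. Hence $u$ is convex. It is smooth and positive away from the origin, and $\partial u(0)$ has measure zero. Its restriction to the $x_n$ axis has the asserted lack of regularity.

We have $u(t\hat x,t^ax_n)=t^{aq}u(x)$ for $t>0$, and $u=|x_n|^q$ where $|x_n|\ge|\hat x|^a$. It follows that
$$f:=\det D^2u=|\hat x|^b\,\eta(x_n/|\hat x|^a),$$
with $\eta$ smooth and supported in $[-1,1]$. Thus $|D^jf|\le C|x|^{a(s-j)}$ on bounded sets, for each $j$. This gives $f\in\CC^s$ on bounded sets. Indeed for $s=k+\sigma$ and $|x'|\le|x|$, we estimate $D^kf(x)-D^kf(x')$ by the bound for $j=k$ when $|x-x'|\ge c|x|^a$, and by the bound for $j=k+1$ otherwise.

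It remains to choose the domains so that $\partial u(\bO)=\bO^*$, for then $Tu=\partial u$ on $\bO$. If $q=1$, take $\Om=\{|\hat x|<1,\ |x_n|<1\}$. With $t=x_n/|\hat x|^a$, we have
$$Du=\big(a|\hat x|^{a-2}\hat x\,[\Phi(t)-t\Phi'(t)],\ \Phi'(t)\big).$$
Hence $\partial u(\bO)=\{|y_n|\le1,\ |\hat y|\le-a\Phi^*(y_n)\}$, where $\Phi^*$ is the Legendre transform of $\Phi$, and this set is convex. If $q>1$, then $u$ is $C^1$ and superlinear, and we take $\Om=\{|Du|<1\}$ and $\Om^*=B_1$. Here $\Om$ is a smooth bounded domain, because for $x\ne0$ the function $|Du(t\hat x,t^ax_n)|$ increases from $0$ to $\infty$ with positive derivative in $t$. \qed

\vspace{0.2cm}
The example with $q=1$, $n\ge3$ also shows that an upper bound on the target measure is needed, in contrast to the A3 theory of \cite{Lo}. Since $\det D^2u$ is bounded, $Du$ carries Lebesgue measure on the cylinder $\Om$ to a measure bounded below by a positive multiple of Lebesgue measure on $\Om^*$.

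\vspace{0.2cm}
\noindent{\bf 4.2 Other source measures.}
Every measure on $\RR^n$ which is doubling for Euclidean balls satisfies \eqref{decay} with $M=0$. To see this, let $\delta\le t\le1/8$, cover $B_r^{\delta,\nu}(x)$ by balls of radius $tr$ centred in it and with bounded overlap, and translate them by $3tr\nu$. By doubling,
$$\mu\big(B_r^{\delta,\nu}(x)\big)\le C\mu\big(\{x'\in B_{2r}(x)\mid tr\le\nu\cdot(x'-x)\le5tr\}\big).$$
The sets on the right are disjoint for $t=8^{-j}$, so we may take $\omega(\delta)=C/|\log\delta|$ for small $\delta$. Consequently, for interior $C^{1,\alpha}$ regularity in the Dirichlet problem, the doubling on ellipsoids in \cite{C1} can be replaced by doubling on balls. Theorem \ref{general} also applies to Hausdorff measure on the attractor of an irreducible system of similarities satisfying the open set condition, since these measures are absolutely decaying \cite{KLW}.

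Finally we show that the decay condition characterizes scale invariant regularity. Let $\mu$ be a finite, compactly supported measure with
\begin{equation}\label{doubling}
\mu(B_{2r}(x))\le C\mu(B_r(x))\qquad\text{for all }x\in\supp\mu,\ r>0.
\end{equation}
Let $\chi(x)=\exp(-1/(1-|x|))$ in $B_1$ and $\chi=0$ elsewhere. For $x\in\supp\mu$, push $\mu$ forward by $x'\mapsto(x'-x)/r$, multiply by $\chi$ and normalize to total mass $|B_1|$, obtaining a measure $\mu_{x,r}$. Let $u_{x,r}$ be the convex function on $\RR^n$, vanishing at the origin, with subgradients in $\bar B_1$ and Monge-Amp\`ere measure $\mu_{x,r}$. It is the Legendre transform of the Brenier potential from Lebesgue measure on $B_1$ to $\mu_{x,r}$.

\begin{thm}
Under \eqref{doubling}, the measure $\mu$ satisfies \eqref{decay} with $M=0$, for some $\omega$ and $r_0$, if and only if for some $\alpha>0$ the functions $u_{x,r}$ are bounded in $C^{1,\alpha}(\bar B_2)$, uniformly for $x\in\supp\mu$ and small $r$.
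\end{thm}

\noindent{\bf Proof.}
Assume \eqref{decay} with $M=0$, and let $\zeta\in\supp\mu_{x,r}$ and $t\le1/16$. If $1-|\zeta|\ge\sqrt t$, then $\log\chi$ has oscillation at most $16$ on $B_{2t}(\zeta)$. Otherwise $\mu_{x,r}(B_t(\zeta))\le C\exp(-1/(2\sqrt t))$, by \eqref{doubling}. So the measures $\mu_{x,r}$ satisfy D$_n$ with uniform constants, and Theorem \ref{general} applies with $\Om=B_2$ and $\Om^*=B_1$.

Conversely, let $u=u_{x,r}$ and $\delta\le1/4$. Suppose that $x_1,x_2\in B_1^{\delta,\nu}(0)$ and $Du(x_2)=Du(x_1)+t\nu$ with $t>0$. Using the supporting planes at $x_2$ and then at $x_1$, we have
$$C\delta^{1+\alpha}\ge u(x_1+4\delta\nu)-u(x_1)-4\delta\,\nu\cdot Du(x_1)\ge t\,\nu\cdot(x_1+4\delta\nu-x_2)\ge2\delta t.$$
So $Du(B_1^{\delta,\nu}(0))$ meets each line parallel to $\nu$ in a set of diameter at most $C\delta^\alpha$, and hence $\mu_{x,r}(B_1^{\delta,\nu}(0))\le C\delta^\alpha$. Since $\chi\le1$, and $\chi\ge e^{-2}$ in $B_{1/2}$, this gives
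$$\mu\big(B_{r/2}^{2\delta,\nu}(x)\big)\le C\delta^\alpha\mu(B_r(x)),$$
which yields \eqref{decay} with $M=0$. \qed

\frenchspacing
\begin{thebibliography}{99}

\bibitem{Al} A.D. Aleksandrov, \emph{Smoothness of the convex surface of bounded Gaussian curvature}, C. R. (Doklady) Acad. Sci. URSS \textbf{36} (1942), 195--199.

\bibitem{AC} E. Andriyanova and S. Chen, \emph{Boundary $C^{1,\alpha}$ regularity of potential functions in optimal transportation with quadratic cost}, Anal. PDE \textbf{9} (2016), 1483--1496.

\bibitem{Bl} Z. B\l ocki, \emph{Interior regularity of the degenerate Monge-Amp\`ere equation}, Bull. Austral. Math. Soc. \textbf{68} (2003), 81--92.

\bibitem{C1} L.A. Caffarelli, \emph{Some regularity properties of solutions of Monge Amp\`ere equation}, Comm. Pure Appl. Math. \textbf{44} (1991), 965--969.

\bibitem{C2} L.A. Caffarelli, \emph{The regularity of mappings with a convex potential}, J. Amer. Math. Soc. \textbf{5} (1992), 99--104.

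\bibitem{C3} L.A. Caffarelli, \emph{Boundary regularity of maps with convex potentials}, Comm. Pure Appl. Math. \textbf{45} (1992), 1141--1151.

\bibitem{CW} S. Chen and X.-J. Wang, \emph{Strict convexity and $C^{1,\alpha}$ regularity of potential functions in optimal transportation under condition A3w}, J. Differential Equations \textbf{260} (2016), 1954--1974.

\bibitem{CT} T.C. Collins and F. Tong, \emph{Boundary regularity of optimal transport maps on convex domains}, arXiv:2507.05395.

\bibitem{FKM} A. Figalli, Y.-H. Kim and R.J. McCann, \emph{H\"older continuity and injectivity of optimal maps}, Arch. Ration. Mech. Anal. \textbf{209} (2013), 747--795.

\bibitem{FL} A. Figalli and G. Loeper, \emph{$C^1$ regularity of solutions of the Monge-Amp\`ere equation for optimal transport in dimension two}, Calc. Var. Partial Differential Equations \textbf{35} (2009), 537--550.

\bibitem{Gu} P. Guan, \emph{$C^2$ a priori estimates for degenerate Monge-Amp\`ere equations}, Duke Math. J. \textbf{86} (1997), 323--346.

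\bibitem{GTW} P. Guan, N.S. Trudinger and X.-J. Wang, \emph{On the Dirichlet problem for degenerate Monge-Amp\`ere equations}, Acta Math. \textbf{182} (1999), 87--104.

\bibitem{GK} N. Guillen and J. Kitagawa, \emph{Pointwise estimates and regularity in geometric optics and other generated Jacobian equations}, Comm. Pure Appl. Math. \textbf{70} (2017), 1146--1220.

\bibitem{HW} Y. Hong and F. Wang, \emph{Boundary $C^{2,\gamma}$ regularity for optimal transport potentials under the A3s MTW condition}, arXiv:2611.24027.

\bibitem{Je} S. Jeong, \emph{Local H\"older regularity of solutions to generated Jacobian equations}, Pure Appl. Anal. \textbf{3} (2021), 163--188.

\bibitem{JS} Y. Jhaveri and O. Savin, \emph{On the regularity of optimal transports between degenerate densities}, Arch. Ration. Mech. Anal. \textbf{245} (2022), 819--861.

\bibitem{JSY} F. Jiang, J. Shi and X.-P. Yang, \emph{Interior $C^{1,1}$ regularity of solutions to degenerate Monge-Amp\`ere type equations}, arXiv:1806.01720.

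\bibitem{KM} Y.-H. Kim and R.J. McCann, \emph{Continuity, curvature, and the general covariance of optimal transportation}, J. Eur. Math. Soc. \textbf{12} (2010), 1009--1040.

\bibitem{KLW} D. Kleinbock, E. Lindenstrauss and B. Weiss, \emph{On fractal measures and Diophantine approximation}, Selecta Math. \textbf{10} (2004), 479--523.

\bibitem{Li} J. Liu, \emph{H\"older regularity of optimal mappings in optimal transportation}, Calc. Var. Partial Differential Equations \textbf{34} (2009), 435--451.

\bibitem{Lo} G. Loeper, \emph{On the regularity of solutions of optimal transportation problems}, Acta Math. \textbf{202} (2009), 241--283.

\bibitem{MTW} X.-N. Ma, N.S. Trudinger and X.-J. Wang, \emph{Regularity of potential functions of the optimal transportation problem}, Arch. Ration. Mech. Anal. \textbf{177} (2005), 151--183.

\bibitem{R1} C. Rankin, \emph{Strict convexity and $C^1$ regularity of solutions to generated Jacobian equations in dimension two}, Calc. Var. Partial Differential Equations \textbf{60} (2021).

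\bibitem{R2} C. Rankin, \emph{Strict $g$-convexity for generated Jacobian equations with applications to global regularity}, SIAM J. Math. Anal. \textbf{55} (2023), 5685--5714.

\bibitem{T1} N.S. Trudinger, \emph{On the local theory of prescribed Jacobian equations}, Discrete Contin. Dyn. Syst. \textbf{34} (2014), 1663--1681.

\bibitem{T2} N.S. Trudinger, \emph{On the local theory of prescribed Jacobian equations revisited}, Math. Eng. \textbf{3} (2021), 1--17.

\bibitem{W} X.-J. Wang, \emph{Some counterexamples to the regularity of Monge-Amp\`ere equations}, Proc. Amer. Math. Soc. \textbf{123} (1995), 841--845.

\end{thebibliography}
\end{document}
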